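\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title{Integer decomposition property of unbounded smooth polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Main result}

Lattice points in $\R^d$ are the points of $\Z^d$. A \emph{lattice polyhedron} $P$ is the Minkowski sum of a lattice polytope and a pointed rational cone, its \emph{recession cone}. We call $P$ \emph{smooth} if, at each vertex, the primitive edge vectors form a basis of the lattice parallel to $P$. We say $P$ has the \emph{integer decomposition property} if, for all $k \ge 1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.

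Oda's conjecture \cite{oda} is that bounded smooth polyhedra have this property. The unbounded case is the same question for toric varieties which are projective over an affine base, such as resolutions of toric singularities. It includes the question of whether an integrally closed monomial ideal with smooth blow-up is \emph{normal}, meaning that all of its powers are integrally closed. We settle the unbounded case in dimension 3, and show that it is equivalent to the bounded case in every dimension.

\begin{thm} \label{t:main}
Consider the following statements.
\begin{itemize}
    \item[$(\mathrm P_d)$] All smooth lattice polytopes of dimension $d$ have the integer decomposition property.
    \item[$(\mathrm U_d)$] All smooth lattice polyhedra of dimension $d$ have the integer decomposition property.
    \item[$(\mathrm I_d)$] Every integrally closed monomial ideal of finite colength in $\mathbb C[x_1,\dots,x_d]$ with smooth blow-up is normal.
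\end{itemize}
For every $d \ge 2$ we have
\[
(\mathrm P_d) \iff (\mathrm U_d) \implies (\mathrm I_d) \implies (\mathrm P_{d-1}).
\]
In particular, $(\mathrm U_3)$ is true, and Oda's conjecture is equivalent to $(\mathrm I_d)$ for all $d$.
\end{thm}

We take $(\mathrm P_3)$ from Curtis and Liu \cite{curtisliu}, who shortened an earlier AI-written proof provided by Micha{\l}ek. Theorem~\ref{t:main} falls short of Oda's conjecture itself: it proves no new case for bounded polytopes. Chervet, Grappe and Robert \cite[Open Problem 6.8]{cgr} ask about the integer decomposition property for smooth fully box-integer polyhedra, and the theorem shows that Oda's conjecture covers the unbounded instances of their question as well. For ideals, $(\mathrm I_2)$ holds without any smoothness hypothesis by a theorem of Zariski \cite[Appendix 5]{zs}. In $d$ variables, Reid, Roberts and Vitulli \cite{rrv} showed that a monomial ideal is normal once its first $d-1$ powers are integrally closed.

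The obvious way to make $P$ bounded is to cut it with a distant hyperplane and shave off the singular faces this creates. But short edges can persist to infinity, as in a half-strip, so there may be no room to shave without first dilating $P$. A dilation would lose the property we are studying. We avoid it by running the standard toric resolution by star subdivisions \cite[Section 11.1]{cls} modulo the faces of the dual of the recession cone.

\begin{proof}

Clearly $(\mathrm U_d)$ implies $(\mathrm P_d)$. The converse rests on the following lemma, which is the subject of Section~\ref{sec:polytope}.

\begin{lem} \label{polytope}
Every smooth lattice polyhedron of dimension $d$ is the union of an increasing sequence of smooth lattice polytopes of dimension $d$.
\end{lem}

Assume $(\mathrm P_d)$, and write a smooth $d$-dimensional polyhedron $P$ as such a union $\bigcup_n P_n$. A lattice point of $kP$ lies in $kP_n$ for some $n$, so it is a sum of $k$ lattice points of $P_n \subset P$. This proves $(\mathrm U_d)$.

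Next let $I$ be a nonzero integrally closed monomial ideal, with Newton polyhedron $P \subset \R^d$. The monomials in the integral closure of $I^k$ are given by the lattice points of $kP$. Hence $I$ is normal exactly when $P$ has the integer decomposition property. The blow-up of $I$ is covered by one affine chart for each vertex $p$ of $P$. This chart is the spectrum of the algebra of the semigroup generated by $(P \cap \Z^d) - p$. The semigroup generates $\Z^d$ as a group, spans the cone of $P$ at $p$, and contains the primitive edge vectors at $p$. So the chart is smooth exactly when these vectors form a lattice basis. Thus the blow-up is smooth exactly when $P$ is, and $(\mathrm U_d)$ implies $(\mathrm I_d)$.

The last implication needs a variant of Lemma~\ref{polytope}, which we deduce in Section~\ref{sec:newton}.

\begin{lem} \label{newton}
Let $d \ge 2$. Every smooth lattice polytope of dimension $d-1$ is lattice equivalent to a facet of a smooth lattice polyhedron which is the Newton polyhedron of a monomial ideal of finite colength in $d$ variables.
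\end{lem}

We may take the ideal in Lemma~\ref{newton} to be integrally closed. By $(\mathrm I_d)$ and the previous paragraph, its Newton polyhedron has the integer decomposition property. This property passes to faces, which gives $(\mathrm P_{d-1})$.
\end{proof}

\begin{cor} \label{c:main}
The following statements hold.
\begin{enumerate}
    \item Every nonzero integrally closed monomial ideal in three variables with smooth blow-up is normal.
    \item Let $P \subset \R^4$ be a smooth four-dimensional lattice polyhedron. Suppose some $m \in \Z^4$ satisfies $\langle v, m \rangle = 1$ for every primitive inner facet normal $v$ of $P$. Then $P$ has the integer decomposition property.
\end{enumerate}
\end{cor}

The polyhedra in (2) are those of ample line bundles on projective crepant resolutions of four-dimensional Gorenstein toric singularities. The hypothesis on the blow-up in (1) cannot be dropped. If $I$ is the integral closure of $(x^2,y^3,z^7)$, then $xy^2z^6$ is integral over $I^2$ but does not lie in it.

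\begin{proof}
Part (1) follows from $(\mathrm U_3)$ as above, since that argument did not use finite colength. For (2), let $z$ be a lattice point of $kP$, and let $t$ be its least lattice distance to a facet of $kP$. Then $z - tm$ lies in $kF$ for a facet $F$ of $P$. The facet $F$ is a smooth three-dimensional lattice polyhedron, so $z - tm$ is a sum of $k$ of its lattice points. Since $m$ is in the recession cone of $P$, we may add $tm$ to one of them.
\end{proof}

\section{Proof of Lemma~\ref{polytope}} \label{sec:polytope}

We use inner normal fans, and write $h_Q(v) = \min_{x \in Q} \langle v,x \rangle$ for the support function of a polyhedron $Q$. We need two standard facts; see \cite[Sections 6.1, 7.2 and 11.1]{cls}.
\begin{itemize}
    \item[(A)] Let $\Sigma$ be a unimodular fan with convex full-dimensional support. Let $h$ be a function which is linear on each cone of $\Sigma$, integral on lattice points, and strictly concave across every wall between two maximal cones. Then the inequalities $\langle v,x \rangle \ge h(v)$, for the primitive ray generators $v$, define a smooth lattice polyhedron with normal fan $\Sigma$.
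    \item[(B)] Let $B$ be a full-dimensional pointed rational polyhedron, and let $u$ be a primitive vector in the support of its normal fan. For small rational $\varepsilon > 0$, adding the inequality $\langle u,x \rangle \ge h_B(u) + \varepsilon$ replaces the normal fan by its star subdivision at $u$. That is, cones which do not contain $u$ are kept, and a cone containing $u$ is replaced by the cones $\delta + \cone(u)$, where $\delta$ runs over its faces not containing $u$.
\end{itemize}

We first build a fan around a given cone. Let $K \subset \R^d$ be a pointed, full-dimensional rational cone, and let $\Gamma$ be a rational fan having $K$ as one of its cones. For $\gamma \in \Gamma$, put $F(\gamma) = \gamma \cap K$, and let $W(\gamma)$ be the set of primitive generators of the rays of $\gamma$ outside $K$. Then $F(\gamma)$ is a face of $K$, and
\[
\gamma = F(\gamma) + \cone W(\gamma).
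\]
Call $\gamma$ a \emph{join} if $W(\gamma)$ is linearly independent modulo $\spa F(\gamma)$. The faces of a join are the cones $F' + \cone W'$ with $F'$ a face of $F(\gamma)$ and $W' \subset W(\gamma)$. Its \emph{index} is
\[
\ind \gamma := \bigl[\, \Z^d \cap \spa \gamma \;:\; (\Z^d \cap \spa F(\gamma)) \oplus \Z W(\gamma) \,\bigr].
\]
This is the number of vectors $(a_w) \in [0,1)^{W(\gamma)}$ for which $\sum a_w w + \spa F(\gamma)$ contains a lattice point. In particular, passing to a face does not increase the index. A join of index 1 is \emph{free}. Note that $K$ itself is free, however singular it is.

\begin{lem} \label{fan}
Let $E$ be a finite set of primitive vectors outside $K$, and put $L = K + \cone E$. There is a full-dimensional lattice polyhedron $B$ whose normal fan $\Gamma$ has the following properties.
\begin{enumerate}
    \item The support of $\Gamma$ is $L$, and $0$ is a vertex of $B$ with normal cone $K$.
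    \item Every cone of $\Gamma$ is a free join.
    \item If $G$ is a face of $L$ such that $G \cap K = \{0\}$ and $E \cap G$ is part of a lattice basis, then $G \in \Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to find a rational $B$, since we may scale it afterwards. Start with
\[
B = \{ x \in K^\vee : \langle w,x \rangle \ge -t_w \text{ for all } w \in E \},
\]
where the $t_w$ are positive rational numbers. This satisfies (1). The normal cone of a face of $B$ has the form $F + \cone W$, where $F$ is a face of $K$ which vanishes on that face, and $W$ is the set of $w \in E$ whose inequalities are tight on it. A relation $\sum_{w \in W} \lambda_w w \in \spa F$, evaluated at a point of the face, gives $\sum \lambda_w t_w = 0$. There are finitely many pairs $(F,W)$, so by choosing $(t_w)$ outside finitely many hyperplanes we ensure that every cone of $\Gamma$ is a join.

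Let $G$ be as in (3). It is a union of cones of $\Gamma$, and each of these is generated by a subset of the linearly independent set $E \cap G$. Hence $G \in \Gamma$, and $G$ is free. We now obtain (2) by star subdivisions which keep every free cone. These preserve (1) and (3).

Define the \emph{rank} of a join $\gamma$ to be the pair $(\dim F(\gamma), \ind \gamma)$, and order ranks lexicographically. Among the cones which are not free, choose $\gamma$ of largest rank, and put $F = F(\gamma)$. As $\ind \gamma > 1$, there is a lattice vector
\begin{equation} \label{center}
u = f + \sum_{w \in W_0} a_w w, \qquad f \in \spa F, \quad \emptyset \neq W_0 \subset W(\gamma), \quad 0 < a_w < 1.
\end{equation}
After adding a large lattice vector from the relative interior of $F$, we may assume that $f$ lies in that relative interior. After dividing by a positive integer, we may also assume that $u$ is primitive. Then $u$ lies in the relative interior of the face $\gamma_0 = F + \cone W_0$ of $\gamma$, and $u \notin K$. Subdivide at $u$, using (B).

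Let $\gamma_1$ be a cone containing $u$, so that $\gamma_0$ is one of its faces. By \eqref{center}, $\gamma_1$ is not free. Since $F(\gamma_1) \supset F$, the choice of $\gamma$ forces
\[
F(\gamma_1) = F \quad \text{and} \quad \ind \gamma_1 \le \ind \gamma.
\]
A new cone inside $\gamma_1$ has the form $\delta + \cone(u)$, where $\delta = F' + \cone W'$ is a face of $\gamma_1$ not containing $u$. We have $u \notin \spa \delta$, because $\gamma_1 \cap \spa \delta = \delta$. So the new cone is a join, with face $F'$ of $K$ and generators $W' \cup \{u\}$. There are two cases.
\begin{itemize}
    \item[(a)] $F' \neq F$. Then $\dim F' < \dim F$, so the new cone has smaller rank than $\gamma$.
    \item[(b)] $F' = F$. Then some $w \in W_0$ is missing from $W'$. The new cone is a face of the join obtained from $\gamma_1$ by replacing $w$ with $u$. By \eqref{center}, that join has index $a_w \ind \gamma_1 < \ind \gamma$. Again the new cone has smaller rank than $\gamma$.
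\end{itemize}
Thus the subdivision keeps all free cones, removes $\gamma$, and creates only joins of smaller rank. After finitely many steps, either all cones are free or the largest rank of a cone which is not free has dropped. Ranks are well-ordered, so the process ends.
\end{proof}

Now let $P \subset \R^d$ be a smooth $d$-dimensional lattice polyhedron with recession cone $C \neq \{0\}$. Its normal fan $\Sigma$ is unimodular, with support $C^\vee$. Let $\pi : \R^d \to \R^d / C^\perp$ be the quotient map. The target has the lattice $\pi(\Z^d)$ and is dual to $\spa C$. The cone $K = \pi(C^\vee)$ is pointed and full-dimensional in it.

\begin{lem} \label{cut}
Apply Lemma~\ref{fan} to $K$ and any set $E$, obtaining $L$, $\Gamma$ and $B \subset \spa C$. For each ray of $\Gamma$ outside $K$, lift its primitive generator to a vector in $\Z^d$, and let $U$ be the set of these lifts. Put
\[
P_n := \{ x \in P : \langle w,x \rangle \ge n h_B(w) \text{ for all } w \in U \}.
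\]
Then the $P_n$ increase with $n$, and every bounded subset of $P$ lies in one of them. For all large integers $n$, the polyhedron $P_n$ is a smooth $d$-dimensional lattice polyhedron whose normal fan has support $\pi^{-1}(L)$. If $C$ is full-dimensional, this fan contains every cone of $\Gamma$ which meets $K$ only in $0$.
\end{lem}

\begin{proof}
By Lemma~\ref{fan}(1), the function $h_B$ vanishes on $C^\vee$ and is negative on $U$. This gives the first assertion.

For $\gamma \in \Gamma$ we have $\pi^{-1}(\gamma) = F + \cone W$, where $F = \pi^{-1}(F(\gamma))$ is a face of $C^\vee$ and $W \subset U$ lifts $W(\gamma)$. Since $\gamma$ is free,
\begin{equation} \label{split}
\Z^d \cap \spa \pi^{-1}(\gamma) = (\Z^d \cap \spa F) \oplus \bigoplus_{w \in W} \Z w.
\end{equation}
The face $F$ is a union of cones of $\Sigma$. Subdivide $\pi^{-1}(\gamma)$ into the cones
\[
\tau + \cone W', \qquad \tau \in \Sigma, \quad \tau \subset F, \quad W' \subset W.
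\]
This is the product of the restriction of $\Sigma$ to $F$ with the faces of an orthant, so these subdivisions agree on common faces. Together they form a fan $\Sigma'$ with support $\pi^{-1}(L)$. It is unimodular by \eqref{split}, and its primitive ray generators are those of $\Sigma$ together with $U$. If $C$ is full-dimensional and $\gamma \cap K = \{0\}$, then $F = \{0\}$ and $\gamma \in \Sigma'$.

Extend $h_P$ to a function $g$ on $\pi^{-1}(L)$ by setting
\[
g\Bigl( f + \sum_{w \in W} a_w w \Bigr) = h_P(f) \qquad (f \in F, \ a_w \ge 0)
\]
on each $\pi^{-1}(\gamma)$. These definitions agree on common faces. The function $g + n h_B$ is linear on each cone of $\Sigma'$ and integral on lattice points. It equals $h_P$ on the rays of $\Sigma$ and $n h_B$ on $U$, so the polyhedron it defines is $P_n$. By (A), it remains to check strict concavity across a wall between two maximal cones of $\Sigma'$.
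\begin{itemize}
    \item[(a)] Suppose both cones lie in the same $\pi^{-1}(\gamma)$. They are then $\tau + \cone W$ and $\tau' + \cone W$, for distinct $\tau, \tau' \in \Sigma$ which both span $\spa F$. The function $h_P$ is concave on $F$, and we claim its linear pieces on $\tau$ and $\tau'$ differ. Otherwise, a vertex of $P$ whose normal cone contains $\tau$ would also have $\tau'$ in its normal cone, and that cone would have two distinct faces with the same span. So $g$ is strictly concave across the wall. Since $h_B$ is linear on $\pi^{-1}(\gamma)$, the same holds for $g + n h_B$, for every $n$.
    \item[(b)] Suppose the cones lie over different maximal cones of $\Gamma$. Then $h_B$ is strictly concave across the wall, and so is $g + n h_B$ once $n$ is large.
\end{itemize}
There are finitely many walls, so all large $n$ work.
\end{proof}

To prove Lemma~\ref{polytope}, we may assume that $P$ is full-dimensional and unbounded. Let $E$ consist of one primitive vector in the interior of $-K$. Then $L$ is the whole space $\R^d / C^\perp$. So for large $n$ the smooth polyhedra $P_n$ of Lemma~\ref{cut} have complete normal fans, and are polytopes. They increase to $P$, as required.

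\section{Proof of Lemma~\ref{newton}} \label{sec:newton}

Let $Q \subset \R^{d-1}$ be a smooth lattice polytope of dimension $d-1$, and put
\[
P := \{ (tx,t) : x \in Q, \ t \ge 1 \} \subset \R^d.
\]
The vertices of $P$ are the points $(q,1)$ with $q$ a vertex of $Q$. If $u_1, \dots, u_{d-1}$ are the primitive edge vectors of $Q$ at $q$, then those of $P$ at $(q,1)$ are $(u_1,0), \dots, (u_{d-1},0)$ and $(q,1)$. Hence $P$ is smooth. It has $Q \times \{1\}$ as a facet, and its recession cone $C$ is the full-dimensional cone over this facet.

The interior of $C$ contains a lattice basis. Indeed, take a primitive vector $b_1$ in the interior, extend it to a basis $b_1, \dots, b_d$, and add a large multiple of $b_1$ to each of the other vectors. Change coordinates so that this basis is $e_1, \dots, e_d$. Every nonzero vector of $K = C^\vee$ now has all coordinates positive. Since $d \ge 2$, no $e_i$ lies in $K$.

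Take $E = \{e_1, \dots, e_d\}$, so that $L = \R^d_{\ge 0}$. Each proper face of $L$ meets $K$ only in $0$, and so belongs to $\Gamma$ by Lemma~\ref{fan}(3). For large $n$, Lemma~\ref{cut} gives a smooth lattice polyhedron $P_n \subset P$ with the following properties.
\begin{enumerate}
    \item It contains the bounded facet of $P$, which is therefore a facet of $P_n$.
    \item Its normal fan has support $\R^d_{\ge 0}$, so its recession cone is $\R^d_{\ge 0}$.
    \item Every proper face of $\R^d_{\ge 0}$ is a cone of its normal fan.
\end{enumerate}
Translate $P_n$ by a lattice vector so that $h_{P_n}(e_i) = 0$ for all $i$. By (2), it is then the Newton polyhedron of the monomial ideal generated by its lattice points. By (3), for each $i$ some point of $P_n$ minimizes all the coordinates $x_j$ with $j \neq i$ at once. So $P_n$ meets every coordinate axis, and the ideal contains a power of every variable. It therefore has finite colength, which completes the proof.

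\end{document}
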